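\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE On limit points of first order spectra of random graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $G(n,p)$ be the binomial random graph on $n$ vertices. It {\it obeys the Zero-One $k$-Law} if the probability of every first order sentence of quantifier depth at most $k$ tends to $0$ or to $1$. The {\it $k$-spectrum} $S_k$ (written $S_k^1$ in~\cite{Z16}) is the set of $\alpha\in(0,1)$ for which $G(n,n^{-\alpha})$ violates this law. Its set of limit points is denoted by $S_k'$.

Shelah and Spencer~\cite{SS} proved that $S_k\subset\mathbb Q$, and Spencer~\cite{S90} proved that $S_k$ is infinite for large $k$. Zhukovskii~\cite{Z12,Z15} showed that, for $k\geq4$, the extreme points of $S_k$ are $\frac1{k-2}$ and $1-\frac1{2^k-2}$. Spencer and Zhukovskii~\cite{SZ} obtained $\min S_k'\leq\frac1{k-11}$ for $k\geq15$. Then Zhukovskii~\cite{Z16} proved that
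$$
 \frac1{\lfloor k/2\rfloor}\in S_k'\quad(k\geq5),\qquad 1-\frac1{2^{k-5}}\in S_k'\quad(k\geq8).
$$
The set $S_4$ is finite by the work of Matushkin, Yarovikov and Zhukovskii~\cite{MZ,Y,YZ}. Zhukovskii and Matushkin~\cite{ZM} found an interval free of $S_k$ immediately to the left of each rational $t/s$. For $t\leq2$ they showed that the logarithm of its length has the right order.

These results exhibit particular limit points. We treat all rationals at once, by studying
$$
 \kappa(\alpha)=\min\{k:\ \alpha\in S_k'\}.
$$
In this notation, the two theorems of~\cite{Z16} give $\kappa(1/j)\leq\max\{5,2j\}$ and $\kappa(1-2^{-d})\leq d+5$ for $d\geq3$. We determine $\kappa(\alpha)$ for every rational $\alpha$ up to an additive iterated logarithm, and show that an error of this order really occurs.

The results are in Section~\ref{new}, the probabilistic tools in Section~\ref{small}, and the proofs in Section~\ref{proofs}.

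\section{New results}
\label{new}

Let $\ell(\alpha)$ be the least $d$ for which there are irreducible fractions $0=\xi_0<\xi_1<\dots<\xi_d=\alpha$ with
$$
 \xi_i-\xi_{i-1}\leq\frac1{\text{denominator of }\xi_i},\qquad i=1,\dots,d.
$$
For irrational $\alpha$ put $\ell(\alpha)=\infty$. For example, $\ell(1/j)=1$ and $\ell(1-1/j)=\lceil\log_2j\rceil$. Let $\log^*a$ be the least $i\geq1$ such that $i$ applications of $\log_2$ bring $a$ down to at most $1$.

\begin{theorem}
There is an absolute constant $C$ such that, for every irreducible fraction $\alpha=a/b\in(0,1)$,
$$
 \max\{1/\alpha+2,\ \ell(\alpha)+1\}\ \leq\ \kappa(\alpha)\ \leq\ \max\{1/\alpha,\ \ell(\alpha)\}+C\log^*a.
$$
\label{main}
\end{theorem}

For $a=1$ the proof gives $\frac1j\in S_k'$ for all $2\leq j\leq k-4$. Since $\ell(a/b)\leq\lceil\log_2b\rceil$ (Lemma~\ref{arith}), we also get the following.

\begin{corol}
There is a constant $C$ such that, whenever $k'=k-C\log^*k$ is positive, every fraction in $[1/k',1)$ with denominator at most $2^{k'}$ is a limit point of $S_k$.
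\end{corol}

Both restrictions are optimal up to the term $C\log^*k$, because $\frac1{k-1}$ and $1-2^{-k}$ are not in $S_k'$. One might hope to replace the error in Theorem~\ref{main} by a constant. This is impossible.

\begin{theorem}
There is a sequence of irreducible fractions $\alpha=a/b\in[1/2,1)$ with $a\to\infty$ and
$$
 \kappa(\alpha)\geq\max\{1/\alpha,\ \ell(\alpha)\}+(1-o(1))\log^*a.
$$
\label{sharp}
\end{theorem}

Finally, we find the order of the gap to the left of each rational. The new part is the second assertion; compare the first with~\cite{ZM}.

\begin{theorem}
Let $t/s\in(0,1)$ be irreducible. Then $S_k$ has no point in $\left(\frac ts-\frac ts(s+1)^{-k},\frac ts\right)$. For a constant $C_s$ and all large $k$, the set $S_k'$ has a point in $\left(\frac ts-C_s(s+1)^{-k},\frac ts\right)$.
\label{gap}
\end{theorem}

We do not determine $\kappa(\alpha)$ exactly, and we do not optimize the constants.

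Several ideas come from earlier work. Duplicator's strategies refine the look-ahead strategy described in~\cite{Strange}. Rational approximations from below were used in this subject by Spencer and Tardos~\cite{ST}. The sentence in Lemma~\ref{amplify} tests the size of a set in the manner of~\cite{S90,SZ,Z16}. Towers of trees with short definitions appear in~\cite{PSV}.

\section{Small subgraphs in the random graph}
\label{small}

For finite vertex sets $W,A$ and $\beta\geq0$, put
$$
 f_\beta(W)=|W|-\beta e(W),\qquad f_\beta(W/A)=f_\beta(W\cup A)-f_\beta(A),
$$
where $e(W)$ is the number of edges inside $W$. The function $f_\beta$ is submodular. A finite set $A$ is {\it $\beta$-closed} if $f_\beta(W/A)>0$ for all finite $W\not\subseteq A$. Such a set is also $\beta'$-closed for $\beta'<\beta$. If $A$ is $\beta$-closed in the graph induced on a $\beta$-closed set, then $A$ is $\beta$-closed. A finite graph $B$ is {\it $\alpha$-safe over $A$} if $A$ is $\alpha$-closed in $B$.

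\begin{theorem}[\cite{SS}; stated in this form in~\cite{YZ}]
Let $B$ be $\alpha$-safe over $A$ and let $t\in\mathbb N$. A.a.s. every injective placement of $A$ in $G(n,n^{-\alpha})$ extends to an injective placement of $B$ with the following properties. It preserves adjacency and non-adjacency of all pairs not inside $A$. If $W$ is a set of at most $t$ vertices outside $B$ and $f_\alpha(W/B\cup W')<0$ for all $W'\subsetneq W$, then no edge joins $W$ to $B\setminus A$.
\label{generic}
\end{theorem}

Call an infinite graph an {\it $\alpha$-graph} if it satisfies two conditions.
\begin{itemize}
\item[(A1)] $f_\alpha(W)\geq0$ for all finite $W$.
\item[(A2)] If $0\leq\beta<\alpha$, the set $A$ is $\beta$-closed, and $B$ is an $\alpha$-safe extension of the graph induced on $A$, then there is a $\beta$-closed induced copy of $B$ over $A$.
\end{itemize}
In an $\alpha$-graph, $f_\beta(W)\geq(1-\beta/\alpha)|W|$. So, for $\beta<\alpha$, every finite set has a largest superset minimizing $f_\beta$. This superset is $\beta$-closed, and we call it the {\it $\beta$-closure}.

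\begin{lemma}
{\rm(i)} A sentence true in all $\alpha$-graphs holds a.a.s. in $G(n,n^{-\alpha})$.

{\rm(ii)} Let $H$ be a finite, possibly empty, graph satisfying {\rm(A1)}. If a sentence is true in every $\alpha$-graph containing an $\alpha$-closed induced copy of $H$, then the lower limit of its probability is positive.
\label{transfer}
\end{lemma}

{\it Proof.} (i) Otherwise, for every $t$ some graph violates the sentence, satisfies (A1) for $|W|\leq t$, and satisfies the conclusion of Theorem~\ref{generic} for all $|B|\leq t$. A non-principal ultraproduct of these graphs violates the sentence and satisfies (A1). It also satisfies (A2). Indeed, take a copy of $B$ as in Theorem~\ref{generic} for all $t$ simultaneously. A minimal non-empty $W$ outside $B$ with $f_\beta(W/B)\leq0$ would have no edges to $B\setminus A$. Then $f_\beta(W/A)\leq0$, which is impossible.

(ii) By the same argument, it suffices to prove the following for fixed $t$. With probability bounded away from $0$, there is an induced copy of $H$ with $f_\alpha(W/H)>0$ for all non-empty $W$ of at most $t$ vertices outside it.

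Let $X$ count the copies of $H$, and let $X'$ count those with the required properties. Given a copy of $H$, the expected number of offending extensions is $O(1)$. Harris' inequality therefore gives ${\sf E}X'\geq c\,{\sf E}X$ for some $c>0$. By (A1), ${\sf E}X^2=O(({\sf E}X)^2)$. Now use ${\sf P}(X'>0)\geq({\sf E}X')^2/{\sf E}X^2$. $\Box$

\section{Proofs}
\label{proofs}

We begin with arithmetic. Put $\beta_0=0$. While $\beta_d<\alpha$, let $\beta_{d+1}$ be the largest $v/e\leq\alpha$ with $(v-1)/e\leq\beta_d$, where $v,e$ are positive integers. The maximum exists and exceeds $\beta_d$. By induction, $\xi_d\leq\beta_d$ for every chain in the definition of $\ell$. Hence $\ell(\alpha)$ is the least $d$ with $\beta_d=\alpha$.

Let $\alpha=a/b$ be irreducible. An irreducible fraction $\gamma\in[0,\alpha]$ is a {\it best approximation} if no fraction in $(\gamma,\alpha]$ has smaller or equal denominator. List these as $0=\gamma_0<\dots<\gamma_N=\alpha$, and write $\gamma_j=p_j/q_j$, $P_j=(p_j,q_j)$. A vector $(v,e)$ has {\it size} $v$ and {\it weight} $\alpha e-v$. Let $\eps_j$ be the weight of $P_j$.

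By the standard properties of Farey sequences, $p_jq_{j-1}-p_{j-1}q_j=1$, the numbers $p_j,q_j$ increase, and $\alpha=\eps_0>\dots>\eps_N=0$. So an integer vector with $0\leq v\leq\alpha e$, $e\geq1$ equals $mP_i+m'P_{i-1}$ with integers $m\geq1$, $m'\geq0$. Here $i$ is the least index with $\gamma_i\geq v/e$, and $m'=0$ if $i=0$. In particular,
\begin{equation}
 0<v<p_j,\quad v\leq\alpha e\quad\Longrightarrow\quad v/e\leq\gamma_{j-1},\quad\alpha e-v>\eps_j.
\label{best}
\end{equation}
The {\it level} $\lambda_j$ is the least $d$ with $\gamma_j\leq\beta_d$, so $\lambda_N=\ell(\alpha)$. Put
$$
 \lambda(v)=\max\{\lambda_j:p_j\leq v\},\qquad q=\lceil1/\alpha\rceil,\qquad\Lambda=\lceil1/(1-\alpha)\rceil.
$$

\begin{lemma}
{\rm(i)} For $j\geq1$ write
\begin{equation}
 P_j=(1,0)+mP_i+m'P_{i-1},\qquad i=i(j),
\label{split}
\end{equation}
as above. Then $\lambda_i=\lambda_j-1$ and $\lambda_{j-1}\geq\lambda_j-1$. Also $1/\alpha\leq m+m'<2/\eps_i$, and $p_j\leq3p_l/\eps_l$ whenever $\max\{1,i\}\leq l<N$.

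{\rm(ii)} If $\alpha<t/s$, then $t/s-\beta_d\geq(t/s)(s+1)^{-d}$, also for irrational $\alpha$.

{\rm(iii)} $\lambda(\Lambda)\geq\log_2\Lambda-1$ and $\ell(a/b)\leq\lceil\log_2b\rceil$.
\label{arith}
\end{lemma}

{\it Proof.} (i) Let $\beta_d$, $d\geq1$, have denominator $e_0$. Let $v/e$ be its right neighbor in the Farey sequence of order $e_0$. Then $e<e_0$ and
$$
 v/e=\beta_d+1/(ee_0)\leq\beta_{d-1}+1/e,
$$
so $v/e>\alpha$. Thus each $\beta_d$ is a best approximation.

For $d=\lambda_j$ we have $q_j\leq e_0$. Hence $(p_j-1)/q_j\leq\beta_{d-1}$ and $\lambda_i\leq d-1$. The reverse inequality follows from the definition of the $\beta$'s, and $i\leq j-1$ gives the bound on $\lambda_{j-1}$. The rest follows from $m\eps_i+m'\eps_{i-1}=1+\eps_j<2$.

(ii) We have $\beta_d-\beta_{d-1}\leq1/e_0\leq s(t/s-\beta_d)$. Use induction on $d$.

(iii) The fraction $1-1/(\Lambda-1)$ is a best approximation, and $\beta_d\leq1-2^{-d}$ by (ii). This proves the first bound. For the second, it suffices to find a fraction in $[(a-1)/b,a/b)$ with denominator at most $M=\lceil b/2\rceil$. If there is none, the neighbors $v/e<a/b<v'/e'$ in the Farey sequence of order $M$ satisfy $ae-bv\geq e+1$. Then
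$$
 b=e'(ae-bv)+e(bv'-ae')\geq ee'+e+e'\geq2M+1,
$$
a contradiction. $\Box$

\subsection{Proof of Theorem~\ref{main}}

\subsubsection{The lower bound}

\begin{lemma}
If $\alpha\in(0,1)$ and $k<\ell(\alpha)$, then $\alpha\notin S_k$.
\label{law}
\end{lemma}

{\it Proof.} By Ehrenfeucht's theorem and Lemma~\ref{transfer}, it suffices to show that Duplicator wins the $k$-round game on any two $\alpha$-graphs. With $d$ rounds remaining, he keeps an isomorphism between two $\beta_d$-closed sets that contain and match the chosen vertices. Initially the empty sets will do, because $\beta_k<\alpha$.

Let $A$ be his $\beta_{d+1}$-closed set in the graph where Spoiler chooses $z$. We may assume $z\notin A$. Let $B$ be the $\beta_d$-closure of $A\cup\{z\}$. By (A2), it suffices to show that $B$ is $\alpha$-safe over $A$.

Let $B$ add $v$ vertices and $e$ edges to $A$, so that $v-\beta_de\leq1$. Suppose that an intermediate set adds $v'\geq1$ vertices and $e'$ edges with $v'\leq\alpha e'$. Since $A$ is $\beta_{d+1}$-closed, $v/e>\beta_{d+1}$. By the definition of $\beta_{d+1}$, this forces $v/e>\alpha$, and so $(\alpha-\beta_d)e<1$. Hence
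$$
 v'-\beta_de'\leq(\alpha-\beta_d)e'<1.
$$
Thus $v'/e'\leq\beta_{d+1}$, which contradicts the closedness of $A$. $\Box$

\medskip

Let distinct points of $S_k$ converge to $\alpha$. Each of them has a chain $\xi_0,\dots,\xi_d$ with $d\leq k$. Pass to a subsequence along which $d$ is fixed, every $\xi_i$ converges, and every $\xi_i$ is either constant or has denominator tending to infinity. In the latter case $\xi_i$ and $\xi_{i-1}$ have the same limit, and this case holds for $i=d$. The distinct limits form a chain for $\alpha$, so $\ell(\alpha)\leq k-1$.

The bound $k\geq1/\alpha+2$ follows from $S_k\cap(0,\frac1{k-2})=\varnothing$, proved in~\cite{Z12} for $k\geq3$.

\subsubsection{Patterns}

For the upper bound, fix $\alpha=a/b$. All host graphs are assumed to satisfy $f_\alpha\geq0$, and all implied constants are absolute.

A {\it pattern} is a finite graph with an independent set of {\it roots}. Its other vertices are {\it inner}, and one of them is the {\it head}. The {\it weight} of a set $C$ of inner vertices is $\alpha e_C-|C|$, where $e_C$ counts the edges meeting $C$. A pattern is {\it rigid} if all weights are non-negative.

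The roots are always placed at distinct vertices. Homomorphisms respect this placement and send inner vertices to non-roots, and a {\it copy} is an injective homomorphism. A copy of a rigid pattern lies in every $\alpha$-closed set containing its roots. A copy is {\it isolated} if it lies in an $\alpha$-closed set within which its inner vertices meet no further edges.

A pattern has {\it complexity at most $D$} if some homomorphisms $\pi$ can be declared {\it certified} so that the following hold.
\begin{itemize}
\item[(C1)] For any quantifier-free conditions $\chi_t(\pi(t))$ on the individual inner vertices, possibly with extra free variables, a formula of depth $D$ says that there is a certified $\pi$ with given roots and head satisfying them.
\item[(C2)] An isolated copy is certified, and every certified homomorphism with the same roots and head is injective.
\end{itemize}
One more quantifier lets us add that no certified homomorphism with the given roots and head identifies two inner vertices. We call the result the {\it copy formula}. It has depth $D+1$. It implies that a copy satisfying the $\chi_t$ exists, and it is true for every isolated copy satisfying them.

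\begin{lemma}
Let $Q$ be a rigid pattern of complexity at most $D$, with $a$ inner vertices, $b$ edges and $K\geq2$ roots. Suppose that every root meets an edge, and that every automorphism fixing the roots fixes the head. Then $\kappa(\alpha)\leq K+D+5$.
\label{amplify}
\end{lemma}

{\it Proof.} Take an integer $m>(K+1)a(a+1)b$ and put $\alpha'=\alpha+\frac1{bm}$. We show that $\alpha'\in S_{K+D+5}$.

Since $a/b$ is irreducible, every non-empty proper set of inner vertices has weight at least $1/b$. This has two consequences. The inner vertices induce a connected graph. Also, for a non-empty set $W$ of inner vertices and a set $R$ of roots,
\begin{equation}
 f_{\alpha'}(W/R)>0\ \text{ unless }W\cup R=V(Q),\text{ in which case }f_{\alpha'}(W/R)=-1/m.
\label{balance}
\end{equation}

Let $\bar x=(x_0,\dots,x_K)$, and let $\bar x^i$ be $\bar x$ without $x_i$. Let $\varphi(\text{roots};\text{head})$ be the copy formula with the condition that the inner vertices avoid $\bar x$. Let $\Phi$ say that there are distinct $x_0,\dots,x_K$ such that, for each $i$, there is no $z\notin\bar x$ with
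\begin{equation}
 \forall y\ \big[\varphi(\bar x^i;y)\Rightarrow\big(y\neq z\ \wedge\ \exists w\ \varphi(y,z,x_3,\dots,x_K;w)\big)\big].
\label{test}
\end{equation}
The depth of $\Phi$ is $K+D+5$.

We shall add copies of $Q$ one at a time to a graph containing their roots, and follow the quantity $|V|-\alpha'|E|$. A step is {\it fresh} if all inner vertices are new, {\it covered} if no edge is new, and {\it overlapping} otherwise. A fresh step decreases the quantity by $1/m$, and an overlapping step decreases it by at least $1/b$. Let $s$ be the number of overlapping steps.

Let $H$ consist of $\bar x$ and, for each $i$, of $m$ copies of $Q$ over $\bar x^i$, all with disjoint inner sets. By (\ref{balance}), $f_{\alpha'}\geq0$ on $H$.

\medskip

{\it An $\alpha'$-graph with an $\alpha'$-closed induced copy of $H$ satisfies $\Phi$.} The copies of $Q$ in $H$ are isolated. Suppose that $z$ satisfies (\ref{test}) for some $i$. For each of the $m$ heads $y$ of copies over $\bar x^i$, we get a copy $Q_y$ over $(y,z,x_3,\dots,x_K)$. Add these copies to the graph with vertex set $V(H)\cup\{z\}$ and edge set $E(H)$.

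The copy $Q_y$ contains a path from $y$ to $z$ avoiding $\bar x$. So it can be covered only if the component of $y$ in $H-\bar x$ contains $z$ or an inner vertex of an earlier overlapping copy. Let $\delta=1$ if $z\in V(H)$, and $\delta=0$ otherwise. At least $m-s(a+1)-\delta$ steps are fresh, so the total decrease is at least $1-\delta/m$. For both values of $\delta$, this contradicts the assumption that $H$ is induced and $\alpha'$-closed.

\medskip

{\it An $\alpha'$-graph in which $\varnothing$ is $\alpha'$-closed violates $\Phi$.} Fix $\bar x$ and put $Y_i=\{y:\varphi(\bar x^i;y)\}$.

Suppose that $|Y_i|\geq m$ for all $i$. Choose $m$ heads in each $Y_i$ and a copy for each head. These $(K+1)m$ subgraphs are distinct, by the hypothesis on automorphisms. Add them to the edgeless graph on $\bar x$. The inner part of a covered copy is connected and is not that of a single fresh copy with its own edges only. So it lies in a component of the current graph minus $\bar x$ that meets an overlapping copy. These components have at most $sa(a+1)$ vertices in total, and each vertex is the head of at most $K+1$ chosen copies. Hence at most $(K+1)sa(a+1)$ steps are not fresh, and the total decrease is at least $K+1$. This gives a non-empty set with $f_{\alpha'}\leq0$, a contradiction.

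So $|Y_i|<m$ for some $i$. Let $A$ be the $\alpha$-closure of $\bar x\cup Y_i$. Extend $A$ by a new vertex $z$ and, for each $y\in Y_i$, by a new copy of $Q$ over $(y,z,x_3,\dots,x_K)$. This extension is $\alpha'$-safe by (\ref{balance}). By (A2) it has an $\alpha$-closed induced realization. There the new copies are isolated, so $z$ satisfies (\ref{test}).

\medskip

By Lemma~\ref{transfer}(ii), the probability of $\Phi$ in $G(n,n^{-\alpha'})$ is bounded away from $0$ and $1$. Let $m\to\infty$. $\Box$

\medskip

For $a=1$, let $Q$ be one vertex joined to $b$ roots. Then $\varphi$ needs no quantifiers, and we get $\kappa(1/b)\leq b+4$.

\subsubsection{Trees}

Our trees are rooted, and the top vertex is called the head. The subtree with head $t$ is $T_t$. Put $\eps(v)=\alpha\lceil v/\alpha\rceil-v\in[0,\alpha)$ and $\eps(T)=\eps(|T|)$. Define an integer $\nu(t)$ by
\begin{equation}
 \eps(T_t)=\alpha(\nu(t)+1)-1+\sum_{t'\text{ child of }t}\eps(T_{t'}).
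\label{nu}
\end{equation}
A tree is {\it admissible} if $\nu(t)\geq0$ for all $t$. This inequality holds at $t$ whenever the sum in (\ref{nu}) is less than $1$. Always $\nu(t)\leq q-1$, and $\nu(t)\geq q-3$ if $t$ has at most two children.

Call $v$ {\it low} if $\eps(v)\leq1-\alpha$; then $\eps(v)\leq1/2$. If $v$ is not low, then $\eps(v+1)=\eps(v)-(1-\alpha)$. So any $\Lambda$ consecutive positive integers include a low one. A vertex with one child satisfies $\nu\geq0$, and so does a vertex with two subtrees below it, one of low size.

Let $T$ be admissible. In a {\it $T$-pattern}, the inner vertices induce $T$, the head is joined to a root $u$, and every $t$ is joined to at least $\nu(t)$ further roots. With exactly $\nu(t)$ further roots, there are $\lceil|T|/\alpha\rceil$ edges. In that case let $C\subseteq T$ be connected with top vertex $t$, and let $t'$ run over the children of its vertices that lie outside $C$. Summing (\ref{nu}) over $C$ gives
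\begin{align}
 \alpha e_C-|C|&=\eps(T_t)+\sum(\alpha-\eps(T_{t'}))\geq0,\label{rigid}\\
 |C|-\alpha\Big(e(C)+\sum_{c\in C}\nu(c)\Big)&=\alpha-\eps(T_t)+\sum\eps(T_{t'})>0.\label{safe}
\end{align}
In particular, $T$-patterns are rigid.

Fix a finite set $Z$ of roots in the host graph $G$. An {\it immersion} of $T$ at an edge $(u,w)$ is a homomorphism $\pi:T\to G-Z$ with three properties:
\begin{itemize}
\item it sends the head to $w$;
\item it is injective on each neighborhood, with $u$ counted as a neighbor of the head;
\item each $\pi(t)$ has at least $\nu(t)$ neighbors in $Z$, not counting $u$ when $t$ is the head.
\end{itemize}

\begin{lemma}
If $B\supseteq Z\cup\{u\}$ is $\alpha$-closed, then every immersion of an admissible tree at $(u,w)$ lies in $B$.
\label{stay}
\end{lemma}

{\it Proof.} Otherwise take a component $C$ of $\pi^{-1}(V(G)\setminus B)$. Put $\mu(x)=|\pi^{-1}(x)\cap C|$ and $W_i=\{x:\mu(x)\geq i\}$. Consider the edges counted by $e_C$ in (\ref{rigid}). By local injectivity, at most $\min\{\mu(x),\mu(x')\}$ of them map to an edge $xx'$ outside $B$. At most $\mu(x)$ of them map to an edge from $x$ to $B$. Hence $\sum_if_\alpha(W_i/B)\leq|C|-\alpha e_C\leq0$, a contradiction. $\Box$

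\medskip

Call an immersion {\it clean} if it is an isomorphism onto a component, not containing $u$, of $G|_{B\setminus Z}-uw$, for some $\alpha$-closed $B\supseteq Z\cup\{u\}$. A tree has {\it complexity at most $D$} if, for every size of $Z$, some immersions can be declared certified so that all clean ones are certified and (C1) holds, with $u$ as a further free variable.

In this case every $T$-pattern has complexity at most $D$. Indeed, its edges to the roots are conditions $\chi_t$, and an isolated copy is clean. By Lemma~\ref{stay}, any immersion at the same edge maps into that copy. A locally injective map into a tree is injective, so (C2) holds.

\medskip

{\it Gluing.} Suppose that $T$ is made of $O(1)$ subtrees $T_t$ of complexity at most $D$, of $O(1)$ further vertices, and of $O(1)$ paths, each with $O(\Lambda)$ vertices of degree at most two. Then $T$ has complexity at most $\max\{D,\log_2\Lambda\}+O(1)$.

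To see this, quantify the further vertices with their neighbors, and the ends of $O(1)$ edges cutting the paths into segments of length less than $\Lambda$. For each segment, say that there is a suitable walk in $G-Z$ and that there is no shorter walk between its ends. Repeated halving does this with depth $\lceil\log_2\Lambda\rceil$. Local injectivity at the cuts is a condition of the form $\chi_t$. A clean immersion passes these tests, because a path of length less than $\Lambda$ between vertices of an $\alpha$-closed set cannot leave it.

\subsubsection{Trees of small complexity}

Call a vertex of a tree {\it special} if it and all its neighbors have at most two children each.

\begin{lemma}
For $16\Lambda\leq v\leq a$ there are at least $2^{\sqrt{v/\Lambda}}$ pairwise non-isomorphic admissible trees on $v$ vertices with complexity at most $\lambda(v)+O(\log^*a)$. In each of them at least half of the vertices are special.
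\label{trees}
\end{lemma}

The difficulty is to ensure local injectivity at a vertex of large degree without spending quantifiers. We do it by marking its neighbors with different smaller trees.

\medskip

{\it Proof.} Let $\mathcal A(z,D)$ mean that such trees, with complexity at most $D$, exist for all $v$ with $16\Lambda\leq v\leq\min\{z,a\}$. Let $C_1$ be a large constant.

First, $\mathcal A(C_1\Lambda,\log_2\Lambda+O(1))$ holds. Start with one vertex and perform $\lceil\sqrt{v/\Lambda}\rceil$ stages. In each stage, add between $1$ and $\Lambda$ vertices on top, so that the size becomes low. Then add a new head, with or without an extra leaf child. Finish with a path on top. Different choices give different sets of subtree sizes, and gluing bounds the complexity.

We prove the following step. If $C_1\Lambda\leq\sigma<\tau\leq\min\{a,\Lambda2^{\sqrt{\sigma/(100\Lambda)}}\}$ and $D\geq\log_2\Lambda$, then
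\begin{equation}
 \mathcal A(\sigma,D)\ \Longrightarrow\ \mathcal A\big(\tau,\ D+\lambda(\tau)-\lambda(\sigma)+O(1)\big).
\label{epoch}
\end{equation}
The lemma follows from $O(\log^*a)$ such steps and Lemma~\ref{arith}(iii).

\medskip

{\it Codes.} Fix a low number $c\in[\sigma/100,\sigma/100+\Lambda]$. For each tree $R$ of size $c$ given by $\mathcal A(\sigma,D)$, take a vertex whose children are a leaf and the head of $R$. Add fewer than $\Lambda$ vertices on top to make the size low. The resulting {\it codes} have equal size and are pairwise non-isomorphic. There are at least $\tau/\Lambda$ of them.

\medskip

{\it Arms.} Suppose that $\mathcal A(z,D')$ is known, where $z\geq\sigma$ and $D'\geq D$. An {\it arm} is the following tree. Its {\it spine} descends from the head, called the {\it entrance}, through a {\it middle} vertex to the {\it exit}. There are between $\Lambda$ and $2\Lambda-1$ vertices between the entrance and the middle, and $\Lambda$ vertices between the middle and the exit. A code hangs from each of the two ends. From the middle hangs a path of $3\Lambda$ vertices followed by a {\it filler}, which is a tree given by $\mathcal A(z,D')$. This last branch must have low size.

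An arm is admissible and has at most $\sigma/40$ vertices outside its filler. By adjusting the spine, we get arms of every size in $[\sigma/10,\min\{z,a\}]$. Their fillers have at least $\sigma/20$ vertices. The subtree at the exit has fewer than $a$ vertices, so its $\eps$ is positive, and (\ref{nu}) gives $\nu(\text{exit})\geq1$.

\medskip

{\it Assemblies.} An {\it assembly} is an admissible tree on $v\leq\tau$ vertices made of $M\geq2$ such arms, some {\it junctions}, and a path of fewer than $\Lambda$ vertices above the top junction. The children of the junctions are the entrances, and each junction has a child. The parent of each junction except the top one is an exit. Since $M\leq\tau/\Lambda$, we can choose the codes so that the arm ends adjacent to any one junction have different codes. We need three facts.

(1) {\it Complexity.} Suppose that the junctions can be quantified with nesting depth $d$, in such a way that any two joined by an arm are on a common branch. Then the complexity is at most $d+D'+O(1)$.

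Once the junctions adjacent to an arm are quantified, describe the arm by gluing. For an end with image $w$, adjacent to a junction with image $x$, add one condition: no code other than its own has a certified immersion at $(w,w')$ with $w'\neq x$. This forces different ends at one junction to have different images. Quantify the top junction and its parent first; distinctness of the latter from the entrances below is a condition $\chi_t$.

A clean immersion satisfies the added conditions. Indeed, by Lemma~\ref{stay}, an immersion of a code at $(w,w')$ starts along the spine or inside the code hanging at $w$. The first is impossible: a code branches within $\Lambda$ steps from $w$, and the spine does not. In the second case the two codes have equal size, so they are isomorphic.

(2) {\it Number.} Different choices of fillers give non-isomorphic assemblies. Indeed, the branches at a junction are distinguished by their codes. Those at an arm end are distinguished by size, and those at a middle vertex by the distance to the first branching. If the fillers have sizes $v_l$, there are at most $M\sigma/20$ other vertices, so
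$$
 \Big(\sum\sqrt{v_l}\Big)^2\geq\sum v_l+M(M-1)\sigma/20\geq v.
$$
We thus get at least $2^{\sqrt{v/\Lambda}}$ trees.

(3) {\it Special vertices.} Outside the fillers and the trees $R$ there are at least $17M$ vertices. Only junctions, arm ends, the parent of the top junction and the parents of these subtrees can fail to be special. These number at most $7M$.

\medskip

{\it Assemblies with one junction.} Let $z<v\leq\tau$. If $v\leq3z/2$, use two arms of size about $v/2$, one of them low.

Next suppose that $1\leq p_i\leq z/4$ and $v\leq p_i/(4\eps_i)$. Fix a multiple of $p_i$ in $[z/4,z/2]$. Use arms of this size, one more arm of low size, and a path on top, to get exactly $v$ vertices. The sum in (\ref{nu}) at the junction is at most $1/4+1/2$, so the tree is admissible.

Apply the first construction four times, the second once, and the first eight more times. This shows that, for $1\leq p_i\leq z$ and $i<N$,
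\begin{equation}
 \mathcal A(z,D')\ \Longrightarrow\ \mathcal A\big(\min\{\tau,5p_i/\eps_i\},\ D'+O(1)\big).
\label{climb}
\end{equation}
Let $j_0$ be the least index with $p_{j_0}>\sigma$. Apply (\ref{climb}) with $i=j_0-1$ and then, unless we have reached $\tau$, with $i=j_0$; Lemma~\ref{arith}(i) permits this. Either (\ref{epoch}) is proved, or we have $\mathcal A(z,D+O(1))$ with $z=5p_{j_0}/\eps_{j_0}<\tau$.

\medskip

{\it Assemblies with many junctions.} For $j\geq j_0$ we build a {\it $j$-tree}. This is an admissible tree of size $p_j$ with a marked exit at which $\nu\geq1$. If $p_j\leq3p_{j_0}/\eps_{j_0}$, take an arm.

Otherwise $i(j)>j_0$. By (\ref{split}), $P_j=(1,0)+P_{i_1}+\dots+P_{i_g}$, where $g\geq2$, $i_l\geq j_0$ and $\lambda_{i_l}<\lambda_j$. Take $i_l$-trees $T^l$. Hang a new junction $x$ from the marked exit of $T^1$, and hang $T^2,\dots,T^g$ from $x$. Mark the exit that was marked in $T^2$.

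We check admissibility. Put $\delta=\eps_{i_1}-\eps_j>0$. Then $\eps(T_x)=\alpha-\delta$ and $\nu(x)=0$. For each ancestor $t$ of $x$, the old value of $\eps(T_t)$ is at least $\eps_{i_1}$ by (\ref{best}), so it decreases by exactly $\delta$. Hence $\nu$ drops by one at the parent of $x$ and is unchanged elsewhere.

Quantifying $x$ first separates the trees $T^l$ from each other. So the junctions of a $j$-tree need nesting depth at most $\lambda_j-\lambda_{j_0}$.

Finally let $z<v\leq\tau$. The vector $(v-1,\lceil v/\alpha\rceil-1)$ has weight in $(0,1)$. Write it as $mP_i+m'P_{i-1}$. Then $p_i<v\leq1+p_i/\eps_i$, so $i>j_0$. Hang $m$ $i$-trees and $m'$ $(i-1)$-trees from one junction. The result is admissible, and it has at least two arms because $v>z$. Its junctions need nesting depth at most $1+\lambda(\tau)-\lambda(\sigma)$. This proves (\ref{epoch}). $\Box$

\medskip

Apply the lemma with $v=a$; if $a<16\Lambda$, use a path on $a$ vertices instead. Form a $T$-pattern with exactly $b$ edges and at most $q$ roots, in which only the head is joined to $u$. Lemma~\ref{amplify} gives
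\begin{equation}
 \kappa(\alpha)\leq q+\ell(\alpha)+O(\log^*a).
\label{sum}
\end{equation}

\subsubsection{Replacing the sum by the maximum}

By (\ref{sum}), we may assume that both $q$ and $\ell=\ell(\alpha)$ exceed a large constant multiple of $\log^*a$. In particular, $\Lambda=2$. Put $r=q-5$. The idea is to use the first $r$ quantified vertices both for the decomposition (\ref{split}) and as roots of the trees below them.

\medskip

{\it Nodes.} We build a rooted tree of {\it nodes}. Each node carries a vector $tP_j$ of weight at most $\alpha$, and its level is $\lambda_j$. The top node is $P_N$ and has depth $0$. Let $L=O(\log^*a)$ be the number of iterations of $V\mapsto4000\log_2^2V$ that bring $a$ below $q^3$. A node of depth $s$ is {\it terminal} if $t=1$ and either $\lambda_j\leq2L+12$ or $s\geq r-L-2$.

For a non-terminal node, write $tP_j-(1,0)=mP_i+m'P_{i-1}$. By Lemma~\ref{arith}(i), both $\lambda_i$ and $\lambda_{i-1}$ lie in $[\lambda_j-2,\lambda_j]$, and they are less than $\lambda_j$ if $t=1$. Split the group $mP_i$ into children as follows, and treat $m'P_{i-1}$ in the same way. Put $V=mp_i$ and $\theta=1000\log_2^2V$. If $p_i\geq\theta$, use $m$ copies of $P_i$. Otherwise use {\it blocks} $t'P_i$ with $\lceil\theta/p_i\rceil\leq t'\leq2\lceil\theta/p_i\rceil$.

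By Lemma~\ref{arith}(i), a best approximation of level at least $9$ has numerator at least $\alpha^{-4}\geq q^3$. As long as the levels are at least $9$, the splitting is therefore possible. A block then has size at most $4\theta$ and weight at most $8\theta/V\leq\alpha$. Induction along a branch now shows that it contains at most $L$ blocks, and that its nodes have level at least $9$ and depth less than $r$.

A non-terminal node has at least two children, since their weights sum to at least $1$. A node of depth $s$ has level at most $\ell-s+L$. So terminal nodes have level at most
\begin{equation}
 \max\{0,\ell-r\}+O(\log^*a).
\label{terminal}
\end{equation}

{\it Gadgets.} Fix roots $Z_0=\{c_1,\dots,c_9\}$. Consider a terminal node $P_j$ of depth $s$, and put $h=r-s\geq1$. A {\it gadget} for it has $r$ {\it parameters}. Of these, $s$ are {\it visible} and are roots, and $h$ are {\it hidden} and are inner vertices. The hidden parameters are joined to $c_3$.

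Take a tree $T$ of size $p_j-h$ from Lemma~\ref{trees}. Form a $T$-pattern over $Z_0$ and the parameters, with exactly $\lceil|T|/\alpha\rceil$ edges and with $u$ hidden, subject to these rules:
\begin{itemize}
\item the special vertices are joined to all parameters and to $c_1$;
\item the vertices with at most two children are joined to $c_2$;
\item all other root edges go to parameters or to $c_5,\dots,c_9$.
\end{itemize}
The bounds on $\nu$ permit this. Finally, join to $c_4$ as many special vertices, other than the head, as are needed to reach $q_j$ edges in total. At most $q^2$ are needed, and there are more than $10q^2$ special vertices.

Every non-empty set $C$ of inner vertices of the gadget has weight at least $\eps_j$. If $C$ contains no hidden parameter, this follows from (\ref{rigid}) and (\ref{best}). Otherwise let $W$ be the complement of $C$. Each edge from $W$ to $c_4$ is offset by a lost edge to a hidden parameter in $C$. Each hidden parameter in $W$ contributes at least $1-2\alpha$ to $f_\alpha$. So (\ref{safe}) gives $f_\alpha(W/\text{roots})\geq0$, and the weight of $C$ is $\eps_j+f_\alpha(W/\text{roots})$.

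\medskip

{\it Labels.} For each vector and depth of a terminal node, fix $2^{\sqrt{p_j}/2}$ or more gadgets whose trees are non-isomorphic even as unrooted graphs. Lemma~\ref{trees} supplies enough of them. These gadgets are the {\it labels} of the node. A label of a non-terminal node is a set of pairwise distinct labels, one for each child.

By induction, a node of size $v$ has at least $2^{\sqrt v/2}$ labels. Indeed, consider a group of $M$ children of sizes $v_l$ and total size $V$. Each has $n_l\geq2^{\sqrt{v_l}/2}\geq V^{15}$ labels. If $M\geq2$, the group has at least $\prod(n_l-M)/M!\geq\prod n_l^{6/7}$ labelings. The $v_l$ differ by a factor of at most $2$, so $\frac67\sum\sqrt{v_l}\geq\sqrt{V+1}$. If there are two groups, use also $\sqrt V+\sqrt{V'}\geq\sqrt{V+V'+1}$.

Choose a label for the top node; it assigns a label to every node. Define a pattern $Q$ over $Z_0$, discarding unused roots. It has one vertex, called a {\it pivot}, for each non-terminal node. For each terminal node it has the gadget given by the label, whose visible parameters are the pivots above that node. The top pivot is the head.

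The pattern has $a$ inner vertices and $b$ edges. Its head is the only inner vertex adjacent to all neighbors of $c_1$, so automorphisms fix it.

The pattern is rigid. Given a set $C$ of inner vertices, each gadget contributes a non-negative amount to the weight of $C$. It contributes at least its own weight if a pivot above it is in $C$. Moreover, the total weight of the gadgets below a pivot is at least the number of pivots in the subtree of that pivot.

\medskip

{\it Formulas.} We define when a label of depth $s$ {\it holds} at a set $S$ of $s$ vertices. All parameters must lie outside $Z_0$ and be non-adjacent to $c_2$. Hidden ones must be adjacent to $c_3$, and visible ones must not.

Say that a gadget {\it occurs} on an $r$-set if, for some ordering and some head, the copy formula of its $T$-pattern holds, with exactly the prescribed adjacencies to $Z_0$. A terminal label holds at $S$ if $S$ is the visible part of an $r$-set on which it occurs, and on which no other gadget of the same depth with a tree at least as large occurs. Thus the $r$-set determines both $S$ and the label.

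A non-terminal label $I$ holds at $S$ if there is a {\it witness} $w\notin S$, allowed as a visible parameter, such that the labels of depth $s+1$ holding at $S\cup\{w\}$ are exactly the members of $I$. Thus $S\cup\{w\}$ determines $I$.

Declare a homomorphism of $Q$ certified if its pivots and hidden parameters witness the respective labels and its trees are mapped by certified immersions. By Lemma~\ref{trees} and (\ref{terminal}), condition (C1) holds with
$$
 D=\max\{r,\ell\}+O(\log^*a).
$$
It remains to check (C2). For this we need two claims. A {\it fact} is a label together with a set at which it holds, and its weight is the weight of the node. For each terminal fact, fix a copy of its gadget as in the definition.

\medskip

{\it Claim 1. In any non-empty finite family of terminal facts, some copy has a special vertex that belongs to no other copy.}

Suppose not, and let $X$ be the set of all parameters of the copies. Special vertices and their tree neighbors are adjacent to $c_2$, so they are not in $X$. A special vertex is adjacent to $c_1$, so it is special in every copy containing it. Distinct facts have distinct parameter sets. Hence each special vertex $c$ has $d(c)\geq r+1$ neighbors in $X$.

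Start with the edgeless graph on $X\cup Z_0$. Add the $T$-patterns one by one, each time adding only the new vertices and their edges. By rigidity, $|V|-\alpha|E|$ does not increase. Only $r$ edges from each $c$ to $X$ have been used. Every vertex of $X$ has more than $10q^2$ special neighbors, so the union has
$$
 f_\alpha\leq|X|+9-\alpha\sum_c(d(c)-r)\leq10|X|-\frac1{q^2}\sum_cd(c)<0.
$$
This is a contradiction.

\medskip

{\it Claim 2. If $B\supseteq Z_0\cup S$ is $\alpha$-closed, then every witness $w$ for a non-terminal label at $S$ lies in $B$.}

Suppose that $w\notin B$. Put $X=B\cup\{w\}$, and let $\mathcal F$ consist of all facts at $S\cup\{w\}$. Then
\begin{equation}
 \text{the total weight of }\mathcal F\text{ is at least }|X\setminus B|.
\label{excess}
\end{equation}
Proceed by increasing depth $s$. Choose a witness $w'$ for each non-terminal fact $(I,S')\in\mathcal F$ of depth $s$. Add $w'$ to $X$, and replace the fact by all facts at $S'\cup\{w'\}$.

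These new facts have total weight $1+\omega$, where $\omega\leq\alpha$ is the weight of $I$. If $w'$ was not in $X$ before this round, the set $S'\cup\{w'\}$ arises from only one fact. Otherwise it arises from at most $s+1$ facts, and $(s+1)\omega\leq1+\omega$ because $s<r<1/\alpha$. So (\ref{excess}) is preserved.

In the end all facts are terminal, and their sets all contain $w$. By Claim 1, the copies can be ordered so that each has an edge at $w$ that is not in an earlier copy. Add them in this order to the graph with vertex set $X$ and the edges of $B$. Each decreases $|V|-\alpha|E|$ by at least its weight. This follows from the property of gadgets if it has a new vertex, and from the new edge if it does not. The resulting set $U\ni w$ has $f_\alpha(U/B)\leq0$, a contradiction.

\medskip

Now let a copy of $Q$ with head $y$ be isolated in $B$. A {\it chain} is a pivot of this copy together with all pivots above it.

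Each gadget of the copy satisfies its terminal label. Indeed, any immersion of the tree of a gadget over the same $r$-set lies in $B$ and has a vertex adjacent to a hidden parameter. So it maps injectively into the tree of this gadget.

Conversely, let a terminal label hold at $S$, where $y\in S\subseteq B$. Its copy lies in $B$ by rigidity. A special vertex of it is adjacent to $y$ and $c_1$, and so is special in a gadget of $Q$. The neighbors of this vertex in $B\setminus Z_0$ that are not adjacent to $c_2$ are exactly the parameters of that gadget. So the parameter sets coincide, the labels coincide, and $S$ is a chain.

Next, if $w$ witnesses a non-terminal label at such a set $S$, then $S\cup\{w\}$ is a chain. We use downward induction on $|S|$. By Claim 2, $w\in B$. At least two labels hold at $S\cup\{w\}$. If one is terminal, we are done. Otherwise they have different witnesses, so $S\cup\{w\}$ is the intersection of two chains, and hence a chain.

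A second downward induction now shows that the labels holding at a chain are exactly those of the children of its last pivot. It also shows that these children are the only witnesses. So the isolated copy is certified. Every certified homomorphism with head $y$ fixes the pivots and maps each gadget bijectively to itself. This proves (C2).

Lemma~\ref{amplify}, with $K\leq9$, completes the proof of Theorem~\ref{main}.

\subsection{Proof of Theorem~\ref{sharp}}

Put $P_0=(0,1)$, $P_1=(1,2)$ and $P_{j+1}=2^{q_j^{20}}P_j-P_{j-1}$. Let $\alpha=p_N/q_N$. Consecutive determinants equal $1$, so these vectors give the best approximations of $\alpha$. We have $1/2\leq\alpha<1$, $\ell(\alpha)\leq N$ and $\log^*a\leq N+O(1)$. It suffices to prove that $\kappa(\alpha)\geq2N-O(\log^*N)$.

Put $k=2N$, $M_j=q_{j+1}^2$ and $s_j=3(kM_j)^2$. Take any real $\alpha'$ sufficiently close to $\alpha$. Then, for all $j<N$,
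$$
 1-\gamma_j/\alpha'\geq1/M_j,\qquad\text{and}\qquad 0<v<p_{j+1},\ v\leq\alpha'e\ \Longrightarrow\ v/e\leq\gamma_j.
$$
Consider the game on two $\alpha'$-graphs, with chosen tuples $\bar x,\bar x'$ of length at most $k$. We use two kinds of position.
\begin{itemize}
\item[$\mathsf L_j$:] the tuples lie in $\gamma_j$-closed sets, and an isomorphism of these sets matches them.
\item[$\mathsf E_j$:] the tuples have the same induced extensions with at most $s_j$ vertices in total.
\end{itemize}
Let $j\leq N-2$ and $q_{j+1}\geq k$. We show that Duplicator can pass from $\mathsf L_{j+1}$ to $\mathsf E_j$ in one round, and from $\mathsf E_j$ to $\mathsf L_j$ in the next. By symmetry, let Spoiler choose $z$ in the first graph.

\medskip

{\it From $\mathsf L_{j+1}$ to $\mathsf E_j$.} Let $A,A'$ be the closed sets. Choose one realization of each induced extension of $\bar xz$ with at most $s_j$ vertices, and let $W$ be their union. Then $|W|\leq2^{s_j^2}<p_{j+2}$, so $A\cup W$ is $\alpha'$-safe over $A$. By (A2) it has a $\gamma_{j+1}$-closed copy $A'\cup W'$. Duplicator chooses the image $z'$ of $z$.

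Every small extension of $\bar xz$ is then realized over $\bar x'z'$. Conversely, adding a small extension of $\bar x'z'$ to $A'\cup W'$ gives an $\alpha'$-safe extension of that set. By (A2) with $\beta=0$, it can be copied back over $A\cup W$.

\medskip

{\it From $\mathsf E_j$ to $\mathsf L_j$.} Write $M=M_j$. The $\gamma_j$-closure $B$ of $\bar xz$ has at most $kM$ vertices. Let $B_0$ be a largest minimizer of $f_{\alpha'}$ among the sets between $\bar x$ and $B$. Then $B$ is $\alpha'$-safe over $B_0$, and so $B_0$ is $\gamma_j$-closed. By (A2), it suffices to find a $\gamma_j$-closed induced copy of $B_0$ over $\bar x'$.

Suppose there is none. Start with $U=B_0$ and repeat the following. Copy $U$ over $\bar x'$, obtaining $U'$. The set $U'$ is not $\gamma_j$-closed, since otherwise the copy of $B_0$ inside it would be. So some non-empty $W$ outside $U'$ has $f_{\gamma_j}(W/U')\leq0$, and therefore
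$$
 f_{\alpha'}(W/U')\leq-|W|/M.
$$
Copy $U'\cup W$ back over $\bar x$, and let the new $U$ be the union of this copy with $B_0$. By submodularity and the choice of $B_0$, taking the union does not increase $f_{\alpha'}$.

Since $f_{\alpha'}(B_0)\leq k$, condition (A1) shows that the sets $W$ have total size at most $kM$. So there are at most $kM$ repetitions, and all the sets involved have at most $3(kM)^2=s_j$ vertices. But then $\mathsf E_j$ always allows the next repetition. This is a contradiction.

\medskip

The initial position is $\mathsf L_{N-1}$, with empty sets. The condition $q_{j+1}\geq k$ fails for only $O(\log^*N)$ indices. So Duplicator survives $2N-O(\log^*N)$ rounds, for all $\alpha'$ near $\alpha$. By Lemma~\ref{transfer}, the corresponding spectrum misses a neighborhood of $\alpha$. The theorem is proved.

\subsection{Proof of Theorem~\ref{gap}}

The first assertion follows from Lemmas~\ref{arith}(ii) and~\ref{law}.

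For the second, choose $1\leq s'<s$ with $ts'\equiv1\pmod s$, and put
$$
 e_d=s'(s+1)^d,\qquad\alpha_d=\frac ts-\frac1{se_d}.
$$
Then $\alpha_d$ has denominator $e_d$ and is a Farey neighbor of $t/s$. Also $\alpha_d-\alpha_{d-1}=1/e_d$, so $\ell(\alpha_d)\leq d+s$. It suffices to show that $\kappa(\alpha_d)\leq d+O_s(1)$ for large $d$.

Let $\alpha=\alpha_d=a/b$. Then $q,\Lambda=O_s(1)$. The fraction $(a-1)/b=\alpha_{d-1}$ is a best approximation of $\alpha$, so it equals $\gamma_{i(N)}$. Its weight is $1/(s+1)$. Since $i(j)\leq i(N)$ for all $j$, each decomposition (\ref{split}) has at most $2(s+1)$ terms $P_i,P_{i-1}$.

Build the $N$-tree as in the proof of Lemma~\ref{trees}, with paths as fillers. Its junctions have at most $2(s+1)$ neighbors, so a constant $\sigma=\sigma(s)$ provides enough codes. Its arms have at most $3p_{j_0}/\eps_{j_0}\leq9(s+1)^2\sigma$ vertices, and so need only $O_s(1)$ quantifiers. Fact (1) in that proof applies, with $u$ in place of a junction above the top arm. Hence this tree on $a$ vertices has complexity at most $\ell(\alpha)+O_s(1)$. Applying Lemma~\ref{amplify} as for (\ref{sum}) gives $\kappa(\alpha_d)\leq d+O_s(1)$. The theorem is proved.

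\end{document}
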